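\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[unicode]{hyperref}
\usepackage[a4paper,margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\Spin}{\mathrm{Spin}}
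\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\epsilon}
\newcommand{\nm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\title{Obstructed desingularisations of\\ conically singular Cayley submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a gluing theorem for conically singular Cayley submanifolds of almost $\Spin(7)$-manifolds with no assumption on obstructions, critical rates or integrability of the cones. The desingularisations form the zero set of a finite-dimensional map, and they exist when a certain linear map is surjective. Every sequence of Cayley currents with the prescribed bubbles eventually consists of them. When the singularities are transverse double points or sufficiently round complex nodes, we determine a full neighbourhood of the singular Cayley in the space of all Cayley currents.
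\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Compact Cayley submanifolds can degenerate to a Cayley $N$ with isolated conical singularities. To understand the moduli space near $N$ one tries to reverse the degeneration. A neighbourhood of the singular point $z_i$ is replaced by an asymptotically conical Cayley $A_i\subset\R^8$, shrunk by a factor $t_i$, and the resulting manifold $N_t$ is perturbed until it is Cayley. Such constructions are due to Joyce for special Lagrangians \cite{Joy}, to Lotay for coassociatives \cite{Lot1,Lot2} and to Bera for associatives \cite{Ber}. The Cayley case is Englebert's \cite[Thm.~1.1]{EngII}, who applied it to Cayley fibrations in \cite{EngIII}.

Englebert's theorem requires $N$ and all the $A_i$ to be unobstructed. It also requires the glued cones to be integrable (unobstructed, in his terminology) and excludes certain critical rates. It does not say whether all Cayleys near $N$ come from the construction. We remove the hypotheses and take up this question.

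Let $\{\Phi^s\}$ be a smooth family of $\Spin(7)$-structures on $M$, with torsion allowed, where $s$ ranges over a neighbourhood of $0\in\R^d$. Let $\cM_t$ be the space of pairs $(s,T)$ such that $T$ is Cayley for $\Phi^s$ and $\eps$-close to $N_t$ in a scale invariant $C^{1,\alpha}$ norm (Definition \ref{def_moduli}). The value $t_i=0$ means that $z_i$ stays singular. We write $|t|=\max_i t_i$.

\begin{thm}[Main theorem]\label{main}
Let $N$ be a compact conically singular Cayley in $(M,\Phi^0)$ with cones $C_1,\dots,C_l$. Let $A_1,\dots,A_k$, $k\le l$, be asymptotically conical Cayleys with cones $C_1,\dots,C_k$. The linearised equations on $N$ and the $A_i$ determine a linear map $\Lambda:\cV\to\cO$ of finite-dimensional spaces with the following property. For every $\beta\ge1$ and every small $\eps>0$ there is $t_0>0$ such that these statements hold for all $t\in[0,t_0)^k$ with $t_i>0$ whenever $C_i$ is not integrable.
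\begin{itemize}
\item[(a)] The space $\cM_t$ is homeomorphic to the zero set of a smooth map $\kappa_t:\cU_t\to\cO$, where $\cU_t\subset\cV$ is an open neighbourhood of $0$. As $t\to0$ we have $\kappa_t(0)\to0$ and $d\kappa_t(0)\to\Lambda$.
\item[(b)] Suppose that $\Lambda$ is surjective, and that $t_i\ge|t|^\beta$ whenever $C_i$ is not integrable. Then $\cM_t$ has a point at distance $o(1)$ from $(0,N_t)$, near which it is a smooth manifold of dimension $\dim\ker\Lambda$. If $C_1,\dots,C_k$ are integrable, there is a neighbourhood $W$ of the given gluing data in $\cM_0$ and a continuous family of smooth open embeddings
\[
\Gamma_t:W\longrightarrow\cM_t,\qquad t\in[0,t_0)^k,
\]
such that $\Gamma_0$ is the inclusion.
\item[(c)] Let $k=l$, $s_n\to0$ and $t_n\to0$ with all $t_{i,n}>0$. Let $T_n$ be closed integral currents which are Cayley for $\Phi^{s_n}$. Suppose that $T_n\to N$ as currents, and that the dilation of $T_n$ about $z_i$ by $t_{i,n}^{-1}$ converges to $A_i$ for each $i$. Then $(s_n,T_n)\in\cM_{t_n}$ for large $n$. In particular $T_n$ is then smooth.
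\end{itemize}
\end{thm}

Under the hypotheses of \cite{EngII} the map $\Lambda$ is surjective, once the positions of the vertices are counted among the parameters $s$ (Remark \ref{rem_compare}). The maps $\Gamma_t$ then play the role of the gluing map of that paper. Non-integrable cones occur even among the ordinary double points of complex surfaces, and Theorem \ref{main} applies to them (Example \ref{ex_nonint}). The hypothesis on $\Lambda$ in (b) cannot simply be dropped: Example \ref{ex_tori} gives a pair $N$, $A$ with no desingularisation at all.

One would like to go beyond (c) and describe every Cayley current near $N$, with no assumption on the bubbles. We do this for the basic singularities. The first is a \textbf{double point}, whose cone is a pair of transverse Cayley planes. It is positive or negative according to the sign of the intersection. The second is a \textbf{node}, whose cone is $\{q=0\}\subset\C^3\times\{0\}\subset\C^4$ for a non-degenerate quadratic form $q$. We call a node \textbf{wide} if the conic $\{q=0\}\subset\C P^2$ has first Laplace eigenvalue $\lambda_1>3$ in the metric induced from the unit sphere. This is an open condition, and the standard node $z_1^2+z_2^2+z_3^2=0$ has $\lambda_1=4$.

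\begin{thm}\label{simple}
Suppose that all singularities of $N$ are double points or wide nodes, and that $b$ of them are negative double points. Let $\cI^\flat$ and $\cO^\flat$ be the kernel and cokernel of the linearised Cayley operator of $N$ on normal fields which are $O(r^{-3/2})$ at the singular points. Consider the space of all pairs $(s,T)$, where $T$ is a closed integral current which is Cayley for $\Phi^s$, with the weak topology. A neighbourhood of $(0,N)$ in this space is homeomorphic to the zero set of a continuous map
\[
\R^d\times\cI^\flat\times[0,\infty)^b\longrightarrow\cO^\flat
\]
defined near the origin. Moreover:
\begin{itemize}
\item[(a)] Every $T$ in this neighbourhood has multiplicity one. It is smooth apart from at most one point near each $z_i$, which is a singularity of the same kind as $z_i$.
\item[(b)] Positive double points always persist. A negative double point persists exactly where its coordinate in $[0,\infty)^b$ vanishes.
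\item[(c)] If $\cO^\flat=0$, the neighbourhood is a topological manifold with corners. If in addition some element of $\cI^\flat$ is unbounded near every node, then $N$ is a limit of $\Phi^0$-Cayleys whose only singularities are positive double points.
\end{itemize}
\end{thm}

For an immersed $N$ the spaces $\cI^\flat$ and $\cO^\flat$ are McLean's deformation and obstruction spaces \cite{McL}. Theorem \ref{simple} thus turns the existence result for negative self-intersections in \cite[\S3.4]{EngII} into a complete local description. At nodes, the condition $\cO^\flat=0$ asks less than unobstructedness in the sense of \cite{EngII}, because the smoothing directions are allowed to cancel obstructions.

The proofs build on several known ideas. Thickening the equation by a finite-dimensional space is Kuranishi's method. Surjectivity of $\Lambda$ is the analogue of the matching hypothesis in \cite{Ber}. The control of the neck uses Simon's method \cite{Sim1} in the way that Imagi did \cite{Ima1,Ima2}. The closest precedent for Theorem \ref{simple} is \cite{Ima2}, which treats special Lagrangian $3$-folds with one Harvey--Lawson singularity; see \cite{ES} for a related result on minimal hypersurfaces. At negative double points, and only there, we rely on the uniqueness of Lawlor necks among currents. This comes from recent preprints of Li and Wang \cite{LW} and of Lee \cite{Lee}. The other local models are classified below. We do not obtain Theorem \ref{simple} for arbitrary cones, since in general the bubbles may themselves be singular.

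\subsubsection*{Notation}
We write $f\lesssim g$ when $f$ is bounded by a constant multiple of $g$, with a constant independent of the scales $t$. The ball of radius $r$ about $0\in\R^8$ is $B_r$, and $\alpha\in(0,1)$ is fixed. If $M$ is not compact, all currents in $M$ are supported in a fixed compact neighbourhood of $N$.

\section{Preliminaries}

\subsection{\texorpdfstring{Geometry of $\Spin(7)$-manifolds}{Geometry of Spin(7)-manifolds}}

The standard Cayley form on $\R^8=\C^4$ is $\Phi_0=\Re\Omega+\frac12\omega^2$. A $\Spin(7)$-structure is a four-form $\Phi$ which is pointwise equivalent to $\Phi_0$. An oriented four-plane is \textbf{Cayley} if $\Phi$ restricts to its volume form. We use the following linear algebra from \cite{HL} and \cite[\S2]{EngI}.

The Cayley planes form a submanifold of codimension four in the Grassmannian, and each three-plane lies in exactly one of them. The group $\Spin(7)$ is transitive on two-planes, and the Cayley planes in $\C^3\times\{0\}$ are the complex ones. The K\"ahler forms of the $\SU(4)$-structures inducing $\Phi_0$ make up a sphere in a seven-dimensional space $\Lambda^2_7$. The elements of $\Lambda^2_7$ which vanish on a given Cayley plane form a four-dimensional subspace.

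A \textbf{Cayley cycle} is a locally integral $4$-current $T$ with $\partial T=0$ whose tangent planes are Cayley almost everywhere. Its mass measure is $\nm T(f)=T(f\Phi)$, and its generalised mean curvature is bounded by a multiple of $|d\Phi|$. The monotonicity formula, the compactness theorem and Allard's theorem \cite{Sim2}, together with elliptic regularity, give the following for smoothly converging $\Spin(7)$-structures.
\begin{itemize}
\item[(C1)] A local mass bound gives a bound on all smaller mass ratios. Cayley cycles with locally bounded mass subconverge to a Cayley cycle, and their mass measures and supports converge as well.
\item[(C2)] Wherever the limit is an embedded submanifold of multiplicity one, the convergence is smooth.
\end{itemize}

\subsection{Cayley cones}

Let $C\subset\R^8$ be a Cayley cone whose link $L\subset S^7$ is compact and embedded, and put $\Theta=\vol(C\cap B_1)$. Let $u(\tau,\cdot)$ be small sections of the normal bundle $\nu(L)$ in $S^7$, for $\tau$ in an interval. The \textbf{graph} of $u$ over $C$ is $\{e^\tau\exp_p u(\tau,p)\}$. All norms of $u$ are taken in the cylindrical metric $d\tau^2+g_L$. A section of size $e^{(\lambda-1)\tau}$ represents a normal field of size $r^\lambda$, and we say that it has \textbf{rate} $\lambda$.

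Fix a set $\cP$ of $\Spin(7)$-structures on $B_2$ which is bounded in every $C^j$, and whose members equal $\Phi_0$ at the origin. A Cayley plane is determined by any three-plane in it. So near the origin, a graph is Cayley for $\Psi\in\cP$ exactly when
\begin{equation}\label{graph}
\partial_\tau u=G_\Psi(u).
\end{equation}
Here $G_\Psi(u)$ is a smooth function of $p$, $u$, $\nabla^Lu$ and the value of $\Psi$ on the graph. With $G=G_{\Phi_0}$ we have $G_\Psi=G+O(e^\tau)$.

Let $\varphi=|x|^{-4}\iota_x\Phi_0$. For a section $u$ of $\nu(L)$ with graph $L_u\subset S^7$, put $\cF(u)=\frac14\int_{L_u}\varphi$, so that $\cF(0)=\Theta$. Let $e_1,e_2,e_3$ be an oriented orthonormal frame of $L_u$, and let $n$ be dual to $\Phi_0(\cdot,e_1,e_2,e_3)$. The Cayley plane through $TL_u$ contains $n$. So the normal velocity prescribed by $G$ is the part of $n$ tangent to $S^7$, divided by $\varphi(e_1,e_2,e_3)$. Since $d\varphi=4\Phi_0$ on $S^7$, the same part of $n$ is the first variation of $\cF$. Therefore the $L^2$-gradient $\cG$ of $\cF$ satisfies
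\begin{equation}\label{gradient}
G(u)=\mathsf M(u,\nabla u)\,\cG(u)
\end{equation}
for a smooth endomorphism $\mathsf M$ with $\mathsf M(0,0)=\mathrm{id}$. In particular $B=dG(0)=d\cG(0)$ is self-adjoint. It is an operator of Dirac type \cite[\S2]{EngI}. We call $\lambda$ a \textbf{critical rate} if $\lambda-1$ is an eigenvalue of $B$.

Let $\Pi$ be the $L^2$-projection onto $\ker B$. The implicit function theorem gives an analytic family $\xi(h)$, for small $h\in\ker B$, with
\[
\Pi\,\xi(h)=h,\qquad(1-\Pi)\,\cG(\xi(h))=0.
\]
Every Cayley cone near $C$ is the graph of some $\xi(h)$. We call $C$ \textbf{integrable} if all the $\xi(h)$ are Cayley cones. Equivalently, $C$ lies in a smooth family of Cayley cones of dimension $\dim\ker B$. In any case $d(G\circ\xi)(h)=O(|h|)$.

The next lemma is Simon's inequality \cite{Sim1}. Since our functional has a first order gradient, we include his argument.

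\begin{lem}\label{loj}
There is $\vartheta\in(0,\frac12]$ such that $|\cF(u)-\Theta|^{1-\vartheta}\lesssim\nm{\cG(u)}_{L^2}$ for all $u$ which are small in $C^{1,\alpha}$. If $C$ is integrable we can take $\vartheta=\frac12$.
\end{lem}
\begin{proof}
Write $u=\xi(h)+v$ with $h=\Pi u$. Then $\cG(u)-\cG(\xi(h))$ differs from $Bv$ pointwise by a small multiple of $|v|+|\nabla v|$. Applying $1-\Pi$ gives $\nm v_{H^1}\lesssim\nm{\cG(u)}_{L^2}$. Hence $\nm\cG_{L^2}\lesssim\nm{\cG(u)}_{L^2}$ along the segment from $\xi(h)$ to $u$. For $f=\cF\circ\xi$ we obtain
\[
|\cF(u)-f(h)|\lesssim\nm{\cG(u)}_{L^2}^2,\qquad|df(h)|\lesssim\nm{\cG(u)}_{L^2}.
\]
Now apply \L ojasiewicz's inequality to the analytic function $f$. In the integrable case $f$ is constant.
\end{proof}

For a $\Psi$-Cayley cycle $T$ put $\theta_T(r)=r^{-4}T(1_{B_r}\Phi_0)$. This is the mass ratio up to a factor $1+O(r)$. On a $\Phi_0$-Cayley plane we have $d\varphi=4|x^\perp|^2|x|^{-6}$. So Stokes' theorem gives, for $r<r'$,
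\begin{equation}\label{mono}
\theta_T(r')-\theta_T(r)=\int_{B_{r'}\setminus B_r}\frac{|x^\perp|^2}{|x|^6}\,d\nm T+O(r').
\end{equation}
The error depends on a bound for the mass ratios, and it vanishes if $\Psi=\Phi_0$. In particular the limit $\theta_T(0)$ exists. If $T$ is the graph of $u$ near radius $e^\tau$, then $\theta_T(e^\tau)=\cF(u(\tau))$.

\subsection{Deformation theory of conical Cayleys}\label{sec_def}

We fix the data of Theorem \ref{main}. There are charts $\chi_i:B_2\to M$ centred at $z_i$ such that $\Psi_i^s=\chi_i^*\Phi^s$ equals $\Phi_0$ at the origin. To have this for all $s$ we pull back $\Phi^s$ by a smooth family of diffeomorphisms. We take $\cP$ to contain $\Phi_0$ and all $\Psi_i^s$.

That $N$ is \textbf{conically singular} means that $N^*=N\setminus\{z_i\}$ is embedded, and that near $z_i$ it is the graph over $C_i$ of a section $u_N$ which is $O(e^{\eta\tau})$ with all derivatives. That $A_i$ is \textbf{asymptotically conical} means that it is properly embedded, and that outside a ball it is the graph of a section $u_A$ which is $O(e^{-\eta\tau})$ with all derivatives. Here $0<\eta\le1$. After rescaling, $\Psi_i^s$ is close to $\Phi_0$, and $u_N$ and $u_A$ are small on $\tau\le0$ and $\tau\ge0$ respectively. We call these regions the \textbf{ends}, and their complements the \textbf{cores}.

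Let $N_0=N^*\sqcup A_1\sqcup\dots\sqcup A_k$, with a metric which is cylindrical on the ends. Choose tubular neighbourhoods such that on the ends a section $u$ represents the graph of $U=u_N+u$ or $U=u_A+u$. The Cayley condition is the vanishing of a smooth function of $u$, $\nabla u$ and the $\Spin(7)$-structure, with values in a bundle $E$ of rank four. Two such defining functions differ by an invertible matrix factor. So we can patch them, and assume that on the ends $E=\nu(L_i)$ and the function is $\partial_\tau U-G_\Psi(U)$. Using $\Phi^s$ on $N^*$ and $\Phi_0$ on the $A_i$, we obtain an operator $F_0(s,u)$. Its linearisation in $u$ at $(0,0)$ is an elliptic operator $D_0$, with components $D_N$ and $D_{A_i}$.

We use the standard Fredholm theory on manifolds with cylindrical ends (\cite{LM}, and \cite{Mar} for H\"older spaces).
\begin{itemize}
\item[(F1)] The operator is Fredholm at non-critical rates. When the space of sections is enlarged past a critical rate, the index increases by the multiplicity of that rate.
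\item[(F2)] The cokernel at rate $\lambda$ is dual to the solutions of the adjoint equation of size $O(r^{-3-\lambda})$ in the conical metric.
\item[(F3)] On an end, the rate of a solution can be improved until a critical rate is met. There the solution has a homogeneous leading term. The same holds for harmonic functions.
\end{itemize}

Let $\gamma_1$ be the smallest modulus of a non-zero eigenvalue of the $B_i$. Let $\gamma_0$ be the least of the constants given by Corollary \ref{decay} for the integrable $C_i$. Fix
\begin{equation}\label{gamma}
0<\gamma<\min\{\gamma_0,\gamma_1,\eta/2\beta\}.
\end{equation}
Let $\varpi$ be $1$ on the cores and $e^{-\gamma|\tau|}$ on the ends. Let $X_0$ and $Y_0$ be the spaces of sections whose $C^{1,\alpha}$, respectively $C^{0,\alpha}$, norms on unit balls are $O(\varpi)$. Thus we use rate $1+\gamma$ on $N$ and rate $1-\gamma$ on the $A_i$.

The operator $D_0:X_0\to Y_0$ is Fredholm. Its kernel $K=K_N\oplus\bigoplus K_{A_i}$ and its cokernel do not depend on $\gamma$. By (F2) we can choose a complement $\cO=\cO_N\oplus\bigoplus\cO_{A_i}$ of the image which consists of smooth compactly supported sections. We also choose a projection $\pi=\pi_N\oplus\bigoplus\pi_{A_i}$ onto $K$, given by pairing with smooth compactly supported test sections.

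Next we let the cones vary. For $i\le k$ put $H_i=\ker B_i$ and let $\xi_i$ be as above. For $i>k$ let $\xi_i(h_i)$, with $h_i$ in a vector space $H_i$, parametrise any chosen smooth family of Cayley cones through $C_i$. We call $i$ \textbf{tame} if $i>k$ or $C_i$ is integrable. For small $h\in H=\bigoplus H_i$, let $\bar u_h$ be $\zeta\,\xi_i(h_i)$ on the ends modelled on $C_i$. The cut-off function $\zeta$ vanishes on the cores and equals $1$ at distance at least $1$ from them.

\begin{dfn}\label{def_Lambda}
Put $\cV=\R^d\oplus H\oplus K$. For $(\dot s,\dot h,a)\in\cV$, the derivative of $F_0(s,\bar u_h)$ at the origin in the direction $(\dot s,\dot h)$ lies in $Y_0$. We define $\Lambda(\dot s,\dot h,a)$ to be its component in $\cO$.
\end{dfn}

\begin{rem}\label{rem_compare}
If $A_i$ is unobstructed at some rate below $1$, then $\cO_{A_i}=0$. Unobstructedness of $N$ in \cite{EngII} says that the cokernel of $D_N$ at some rate above $1$ is spanned by the variations of the cones and of the vertices. Moving the vertices amounts to pulling back $\Phi^s$ by a family of diffeomorphisms. After this family is included in $s$, the map $\Lambda$ is surjective. Pushing solutions forward again gives Cayleys for the original structures.
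\end{rem}

\section{Desingularisation of conically singular Cayleys}

We first build $N_t$ and its function spaces, then prove the estimates, and finally deduce Theorem \ref{main}. The main device is to record the $\ker B$-component of a section at the middle of each neck as a separate coordinate. The remaining linear problem is then uniformly invertible, whether or not the cone is integrable.

\subsection{Approximate Cayley}

Let $t$ be as in Theorem \ref{main}. We usually drop the index $i$. If $t_i>0$, put $\ell=|\log t_i|$ and $m=-\ell/2$. We join the core of $N$ to the core of $\chi_i(t_iA_i)$ by the \textbf{neck} $[-\ell,0]\times L_i$, embedded as the graph of
\[
U_t(\tau)=\phi(\tau-m)\,u_N(\tau)+(1-\phi(\tau-m))\,u_A(\tau+\ell).
\]
Here $\phi$ is a smooth function with $\phi=0$ on $(-\infty,-1]$ and $\phi=1$ on $[1,\infty)$. If $t_i=0$ we keep the end of $N^*$, and keep $A_i\subset\R^8$ as a separate component. This defines $N_t$.

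The bundles and tubular neighbourhoods of the pieces fit together. The Cayley equation for $\Phi^s$ becomes $F_t(s,u)=0$, where
\[
F_t(s,u)=\partial_\tau(U_t+u)-G_{\Psi^s}(U_t+u)
\]
on the neck. On the core of $A_i$ we use the defining function for the rescaled structure $\Psi^s(t_ix)=\Phi_0+O(t_i)$. Let $D_t$ be the linearisation in $u$ at $(0,0)$. For small $|t|$, the spaces $\cO$ and the projection $\pi$ make sense on $N_t$, and so does $\bar u_h$.

On the neck we use the weight
\[
\varpi(\tau)=t_i^{\gamma/2}e^{\gamma|\tau-m|},
\]
which agrees on either half with the weight of the adjacent piece. Define $Y_t$ as before. Let $X_t$ be the weighted $C^{1,\alpha}$ space, \emph{subject to $\Pi\,w(m)=0$ on every neck}. Multiplying a section by $\phi(\tau-m)$ and by $1-\phi(\tau-m)$ produces a section $\cut w$ over $N_0$. Its weighted norm is uniformly comparable to that of $w$.

\begin{dfn}\label{def_moduli}
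The \textbf{thickened moduli space} $\cT_t$ consists of the pairs $(s,u)$ with $u=\bar u_h+w$ for some $h\in H$ and $w\in X_t$, such that
\[
|s|<\eps,\qquad\nm u_{C^{1,\alpha}}<\eps,\qquad F_t(s,u)\in\cO.
\]
This norm is unweighted. The \textbf{moduli space} $\cM_t\subset\cT_t$ is the subset where $F_t(s,u)=0$.
\end{dfn}

On a neck, every small $u$ has such a decomposition, with $h_i=\Pi\,u(m)$. So if $k=l$ and all $t_i>0$, then $\cM_t$ consists of all Cayleys which are $\eps$-graphs over $N_t$. On an infinite end, $\xi_i(h_i)$ is the limit of $u$. So $\cM_0$ consists of a conically singular Cayley together with asymptotically conical Cayleys whose cones match.

\subsection{Estimates}

\subsubsection*{Estimates for $D_t$}

\begin{prop}\label{linear}
For small $|t|$ the map
\[
\bL_t:X_t\oplus\cO\longrightarrow Y_t\oplus K,\qquad(w,o)\longmapsto(D_tw-o,\pi w)
\]
is an isomorphism with uniformly bounded inverse. The $\cO$-components of $\bL_t^{-1}(f,a)$ and $\bL_0^{-1}(\cut f,a)$ differ by $o(1)(\nm f+|a|)$ as $t\to0$.
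\end{prop}
\begin{proof}
The map $\bL_0$ is an isomorphism by the choice of $\cO$ and $\pi$. On a neck, the coefficients of $D_t$ differ from those of $\partial_\tau-B$ by $O(e^{\eta\tau}+e^{-\eta(\tau+\ell)})$. They differ by $o(1)$ from those of $D_N$ where $\tau\ge-\frac34\ell-1$, and from those of $D_A$ where $\tau\le-\frac14\ell+1$. The last two statements include the cores.

We first construct a right inverse. Let $\nm f+|a|=1$ and $(w_0,o)=\bL_0^{-1}(\cut f,a)$. Cut off the $N$-component of $w_0$ over $[-\frac34\ell-1,-\frac34\ell]$ and the $A$-component over $[-\frac14\ell,-\frac14\ell+1]$. Let $\tilde w$ be the sum of the results on $N_t$. At these cut-offs, the weight of the piece is smaller than $\varpi$ by a factor comparable to $t_i^{\gamma/2}$. Hence $\nm{\tilde w}\lesssim1$ and $D_t\tilde w-o=f+o(1)$ in $Y_t$.

The vector $v=\Pi\,\tilde w(m)$ satisfies $|v|\lesssim\varpi(m)=t_i^{\gamma/2}$. So $\zeta v$, supported on the neck, has bounded weighted norm. Since $Bv=0$ and $\gamma<\eta$, we have $\nm{D_t(\zeta v)}+|\pi(\zeta v)|\lesssim|v|=o(1)$. Subtracting $\zeta v$ on every neck gives $w\in X_t$ with $\nm w\lesssim1$ and $\bL_t(w,o)=(f,a)+o(1)$. A Neumann series now gives a uniformly bounded right inverse with the stated $\cO$-component.

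For injectivity let $\bL_t(w,o)=0$. On $|\tau-m|\le\ell/4$ we have $|(\partial_\tau-B)w|\le o(1)\varpi\nm w$. Expand $w$ in eigensections of $B$. Integrate the positive modes backwards from $m+\ell/4$, the negative modes forwards from $m-\ell/4$, and the zero modes from $m$, where they vanish. For $|\tau-m|\le3$ this gives
\[
\nm{w(\tau)}_{L^2(L)}\lesssim\Big(e^{-(\gamma_1-\gamma)\ell/4}+o(1)\int_\R e^{-(\gamma_1-\gamma)|\tau'|}\,d\tau'\Big)\varpi(m)\nm w .
\]
By Schauder estimates, the $C^{1,\alpha}$ norm of $w$ on $|\tau-m|\le2$ is $o(1)\varpi(m)\nm w$. Therefore $\bL_0(\cut w,o)$ has norm $o(1)\nm w$. As $\bL_0$ is invertible, $w=0$ and $o=0$.
\end{proof}

\subsubsection*{Quadratic estimates}

Put $\bF_t(s,h,w)=F_t(s,\bar u_h+w)$. Let $\cB_t(\delta)\subset\cV$ be the convex set of $(s,h,a)$ with
\[
|s|<\delta,\qquad|a|<\delta,\qquad|h_i|<\delta\ \text{ for tame }i,\qquad|h_i|<\delta\,t_i^{\gamma/2}\ \text{ otherwise}.
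\]

\begin{lem}\label{nonlinear}
The map $\bF_t$ is smooth with values in $Y_t$, and:
\begin{itemize}
\item[(i)] $\nm{\bF_t(0)}\lesssim|t|^{\eta/4}$;
\item[(ii)] $\nm{d\bF_t(s,h,w)-d\bF_t(0)}\lesssim\delta$ if $(s,h,0)\in\cB_t(\delta)$ and $\nm w\le\delta$;
\item[(iii)] $\cut\partial_{(s,h)}\bF_t(0)$ differs from $\partial_{(s,h)}\bF_0(0)$ by $O(|t|^{\eta/4})$ in $Y_0$.
\end{itemize}
Moreover $\partial_uF_t(s,u):X_t\to Y_t$ is within $O(\eps)$ of $D_t$ whenever $|s|$ and $\nm u_{C^{1,\alpha}}$ are less than $\eps$.
\end{lem}
\begin{proof}
The coefficients of $\partial_uF_t$ are smooth functions of $(s,u,\nabla u)$ with uniformly bounded derivatives. This gives the last statement, and (ii) for the derivative in $w$.

The section $\bF_t(0)$ vanishes for $\tau\ge m+1$ and is $O(t_i^{\eta/2})$ on $|\tau-m|\le1$. It is $O(e^\tau)$ on the rest of the neck and $O(t_i)$ on the core of $A_i$. Since $\varpi\ge t_i^{\gamma/2}$ and $\gamma\le\eta/2$, we get (i). The same bounds hold for the difference in (iii). The parts of $\partial_{(s,h)}\bF_0(0)$ beyond the midpoints have norm $O(t_i^{(\eta-\gamma)/2})$, so (iii) follows.

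It remains to consider the derivatives in $s$ and $h$ on the necks and ends. There $|U_t|+e^\tau\lesssim\varpi$. Since $\Psi^s(0)$ does not depend on $s$, the derivative $\partial_s\bF_t$ is $O(e^\tau)$ and varies by $O(\delta e^\tau)$. Where $\zeta=1$ we have
\[
\partial_h\bF_t=-dG_{\Psi^s}(U_t+w+\xi(h))\circ d\xi(h).
\]
If we set $e^\tau$, $U_t$ and $w$ to zero, this becomes $-d(G\circ\xi)(h)$. That vanishes for tame $i$ and is $O(|h_i|)$ otherwise. Hence $\partial_h\bF_t(s,h,w)-\partial_h\bF_t(0)$ is bounded by a multiple of
\[
|w|+(|s|+|h|)(|U_t|+e^\tau),
\]
plus a multiple of $|h_i|\le\delta\varpi(m)$ if $i$ is not tame. Here derivatives and H\"older norms are understood. All these terms are $O(\delta\varpi)$, which proves (ii).

Infinite ends only occur for tame $i$. There $G\circ\xi=0$, so $\bF_t$ and its derivatives are $O(\varpi)$. This gives smoothness.
\end{proof}

\subsubsection*{Estimates on the neck}

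Here $C$ is any Cayley cone as in the preliminaries, and $\Psi\in\cP$.

\begin{lem}\label{length}
Let $u$ be a solution of \eqref{graph} with small $C^2$ norm on an interval $I\subset(-\infty,0)$. Put $V=\nm{\partial_\tau u}_{L^2(L)}$ and $z=\cF(u)-\Theta+c_0e^\tau$, for a large constant $c_0$. Then
\begin{equation}\label{ode}
z'\gtrsim(V+e^{\tau/2})^2,\qquad|z|^{1-\vartheta}\lesssim V+e^{\tau/2},\qquad\int_IV\,d\tau\lesssim\sup_I|z|^\vartheta.
\end{equation}
If $\Psi=\Phi_0$, this holds on any interval with the exponential terms omitted.
\end{lem}
\begin{proof}
By \eqref{graph} and \eqref{gradient} we have $\partial_\tau u=\mathsf M\,\cG(u)+O(e^\tau)$. So the derivative of $\cF(u)$ is at least $\frac12V^2-O(e^{2\tau})$, which gives the first inequality. The second follows from Lemma \ref{loj}, as $1-\vartheta\ge\frac12$. Together they show that the monotone function $\operatorname{sign}(z)|z|^\vartheta$ has derivative $\gtrsim V$ where $z\ne0$. If $z$ vanishes on an interval, so does $V$. Now integrate.
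\end{proof}

\begin{cor}\label{decay}
If $C$ is integrable, there is $\gamma_0>0$ with the following property. Let $u$ be a solution with small $C^2$ norm, either near $\tau=-\infty$, or near $\tau=+\infty$ with $\Psi=\Phi_0$. Then $u=\xi(h)+O(e^{-\gamma_0|\tau|})$ with all derivatives, for some $h$.
\end{cor}
\begin{proof}
By \eqref{ode}, $V$ is integrable, so $u$ has a limit. The limit is a zero of $G$, hence equals some $\xi(h)$. Since $\cF(\xi(h))=\Theta$, we have $z\to0$. With $\vartheta=\frac12$ we get $z'\gtrsim|z|$, so $z$ decays at a fixed exponential rate. By \eqref{ode} so does $\nm{u-\xi(h)}_{L^2}$. Elliptic estimates give the derivatives.
\end{proof}

\begin{prop}[cf. {\cite[Thm.~2.2]{Ima1}}]\label{neck}
For every $\eps'>0$ there is $\delta>0$ such that the following holds. Let $T$ be a $\Psi$-Cayley cycle in $B_2$ and let $0\le4r_1<r_2<\delta$. Suppose that $\theta_T(r_1)\ge\Theta-\delta$, and that $T$ is a graph over $C$ of $C^2$ norm at most $\delta$ on $r_2/2<|x|<2r_2$. Then $T$ is a graph of $C^2$ norm at most $\eps'$ on $2r_1<|x|<2r_2$.
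\end{prop}
\begin{proof}
We may assume that $\eps'$ is small enough for Lemma \ref{length}. Take a sequence of counterexamples with $\delta\to0$. Then $\theta_T(r_2)\to\Theta$, so by \eqref{mono} $\theta_T\to\Theta$ uniformly on $[r_1,2r_2)$.

Let $r\in(2r_1,r_2/2]$ be the least radius such that $T$ is a graph of norm at most $\eps'$ on $r<|x|<2r_2$. On this region $z\to0$ uniformly. By \eqref{ode}, $\nm{u(\tau)}_{L^2}\to0$ uniformly there as well.

By (C1), the cycles $r^{-1}T$ subconverge to a $\Phi_0$-Cayley cycle which equals $C$ on $1<|x|<2$. Its function $\theta$ is constant on $(\frac12,2)$. So by \eqref{mono} it is dilation invariant on $\frac12<|x|<2$, and equals $C$ there. By (C2) the convergence is smooth near $|x|=1$. This contradicts the minimality of $r$.
\end{proof}

\subsection{Finding a nearby Cayley}

\begin{prop}\label{chart}
For small $\eps$ and $|t|$, the map $(s,u)\mapsto(s,h,\pi u)$ is a homeomorphism from $\cT_t$ onto an open set $\cU_t\subset\cV$, with smooth inverse. Define $\kappa_t:\cU_t\to\cO$ by $\kappa_t=F_t(s,u)$. If $\delta$ is small compared with $\eps$, and $|t|$ is small compared with $\delta$, then $\cB_t(\delta)\subset\cU_t$. For $x\in\cB_t(\delta)$ we have
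\begin{equation}\label{chart_est}
\nm w+|\kappa_t(x)|\lesssim|x|+|t|^{\eta/4},\qquad\nm{d\kappa_t(x)-\Lambda}\lesssim\delta+o(1).
\end{equation}
If all indices are tame, $u$ and $\kappa_t(x)$ depend continuously on $(t,x)$, in the $C^1$ topology on compact subsets of the pieces.
\end{prop}
\begin{proof}
Let two points of $\cT_t$ have the same image. Then $u-u'\in X_t$ and $\pi(u-u')=0$. Also $\tilde D(u-u')\in\cO$, where $\tilde D$ is the average of $\partial_uF_t$ over the segment from $u'$ to $u$. By Lemma \ref{nonlinear}, $\tilde D$ is within $O(\eps)$ of $D_t$. So $u=u'$ by Proposition \ref{linear}.

For the same reason, the equations
\begin{equation}\label{system}
\bF_t(s,h,w)-o=0,\qquad\pi(\bar u_h+w)-a=0
\end{equation}
have invertible derivative in $(w,o)$ at every point of $\cT_t$. The implicit function theorem shows that $\cU_t$ is open and that $(w,o)$ is a smooth function on it.

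Now let $x=(s,h,a)\in\cB_t(\delta)$. By Lemma \ref{nonlinear}(i) and (ii), the left side of \eqref{system} has norm $\lesssim|x|+|t|^{\eta/4}$ at $(w,o)=0$. On a ball of radius comparable to $\delta$, its derivative is within $O(\delta)$ of $\bL_t$. The contraction mapping theorem gives a solution which obeys the first bound in \eqref{chart_est}. It lies in $\cT_t$ because $\delta$ is small compared with $\eps$.

Differentiating \eqref{system} shows that, up to $O(\delta)$, the derivative $d\kappa_t(x)(\dot s,\dot h,\dot a)$ is the $\cO$-component of
\[
\bL_t^{-1}\big(-\partial_{(s,h)}\bF_t(0)(\dot s,\dot h),\,a'\big)
\]
for some $a'\in K$ of bounded size. By Proposition \ref{linear} and Lemma \ref{nonlinear}(iii), this component tends to $\Lambda(\dot s,\dot h,\dot a)$.

Finally let $(t_n,x_n)\to(t,x)$. The $w_n$ are uniformly bounded in $X_{t_n}$. So they subconverge in $C^1_{\rm loc}$ to an element of $X_t$ which solves \eqref{system} for $(t,x)$. By uniqueness the whole sequence converges.
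\end{proof}

We prove part (c) of the main theorem in a slightly more general form.

\begin{prop}\label{complete}
Let $s_n\to0$ and $t_n\to0$, and let $T_n\to N$ be $\Phi^{s_n}$-Cayley cycles. Assume that for each $i$ one of the following holds.
\begin{itemize}
\item[(i)] The scales $t_{i,n}$ are positive and $t_{i,n}^{-1}\chi_i^{-1}(T_n)\to A_i$.
\item[(ii)] The point $z_i$ is not glued, $C_i$ is integrable, $H_i=\ker B_i$, and $\theta_{T_n}(0)\ge\Theta_i$ in the chart $\chi_i$.
\end{itemize}
Then for large $n$, $T_n$ is the graph of a section $u_n=\bar u_{h_n}+w_n$ over the part of $N_{t_n}$ lying in $M$. Here $w_n$ has finite weighted norm and $\nm{u_n}_{C^2}\to0$.
\end{prop}
\begin{proof}
By (C2), $T_n$ converges smoothly on compact subsets of $M\setminus\{z_i\}$. Choose $r_{2,n}\to0$ so slowly that, outside the balls of radius $r_{2,n}/2$, the cycle $T_n$ is a graph over $N$ whose scale invariant $C^2$ norm tends to $0$.

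In case (i) choose $r_{1,n}$ with $r_{1,n}/t_{i,n}\to\infty$ very slowly. We can arrange that $r_{1,n}/r_{2,n}\to0$, that $\theta_{T_n}(r_{1,n})\to\Theta_i$, and that inside radius $4r_{1,n}$ the cycle $T_n$ is a graph over $t_{i,n}A_i$ with norm tending to $0$. In case (ii) put $r_{1,n}=0$.

By Proposition \ref{neck}, $T_n$ is a graph over $C_i$ on $2r_{1,n}<|x|<2r_{2,n}$, with norm tending to $0$. The same is true of $N_{t_n}$. Hence $T_n$ is a graph over $N_{t_n}$ with $\nm{u_n}_{C^2}\to0$. In case (ii) no mass sits at the vertex, and Corollary \ref{decay} and \eqref{gamma} give the decomposition of $u_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{chart}, and part (c) follows from Proposition \ref{complete}.

For (b), let $R$ be a right inverse of $\Lambda$. By \eqref{chart_est}, we can fix $\delta$ so that $d\kappa_t\circ R$ is within $\frac12$ of the identity on $\cB_t(\delta)$ for small $|t|$. The set $\cB_t(\delta)$ contains a ball of radius comparable to $\delta|t|^{\beta\gamma/2}$, and one of radius comparable to $\delta$ if all indices are tame. By \eqref{gamma} this radius is much larger than $|\kappa_t(0)|\lesssim|t|^{\eta/4}$. So $o\mapsto o-\kappa_t(Ro)$ has a fixed point of size $O(|t|^{\eta/4})$. This is a zero of $\kappa_t$ at which $d\kappa_t$ is surjective.

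If all indices are tame, the same argument applies to $o\mapsto o-\kappa_t(v+Ro)$ for all $v$ in a fixed small ball in $\ker\Lambda$. It exhibits an open subset of $\kappa_t^{-1}(0)$ as a graph over this ball. The graph is smooth in $v$ and continuous in $(t,v)$. Identifying the ball with the graph for $t=0$ defines $W$ and $\Gamma_t$.
\end{proof}

\section{Double points and nodes}

We call a cone \textbf{simple} if it is a double point or a wide node. We classify the Cayley cycles in $\R^8$ asymptotic to a simple cone, prove Theorem \ref{simple}, and end with two examples.

\subsection{The local models}

Let $P_1,P_2$ be transverse Cayley planes. Two four-dimensional subspaces of $\Lambda^2_7$ meet non-trivially, so both planes are special Lagrangian for one $\SU(4)$-structure inducing $\Phi_0$. In suitable coordinates
\[
P_1=\R^4,\qquad P_2=\diag(e^{i\theta_j})\,\R^4,\qquad0<\theta_j<\pi.
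\]
After possibly exchanging the planes, $\sum\theta_j=2\pi$ for a positive intersection and $\sum\theta_j=\pi$ for a negative one. The negative case is the case of equality in the angle criterion. There Lawlor \cite{Law} constructed an asymptotically conical special Lagrangian $A\cong S^3\times\R$ with cone $P_1\cup P_2$. Its dilations are the \textbf{Lawlor necks}.

The \textbf{models} for a simple cone $C$ are the following cycles $Q_{y,c}$, where $y\in\R^8$:
\begin{center}
\begin{tabular}{lll}
positive double point: & $Q_{y,0}=y+C$, & $c=0$;\\
negative double point: & $Q_{y,c}=y+cA$, & $c\in[0,\infty)$;\\
node: & $Q_{y,c}=y+\{q=c\}$, & $c\in\C$.
\end{tabular}
\end{center}
In each case $Q_{y,0}=y+C$, and $Q_{y,c}$ is smooth for $c\ne0$. For a node we put $A=\{q=1\}$.

We need two descriptions of the linearised operator. On a special Lagrangian it is $d^*\oplus d^-$ acting on one-forms \cite[\S2]{EngI}. On a complex surface it is a twisted $\bar\partial+\bar\partial^*$ \cite{Moo}. If the surface is a level set of $f$ in $\C^3\times\{0\}$, write a normal field as $(v,w)$, with $w$ the component in the last factor of $\C^4$. The linearised equation then reads
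\begin{equation}\label{cx}
\bar\partial w+\bar\partial^*\sigma=0,
\end{equation}
where the $(0,2)$-form $\sigma$ is a constant multiple of the conjugate of $\iota_v(dz_1\wedge dz_2\wedge dz_3)$. In particular $w$ is harmonic. If $w$ is constant, \eqref{cx} says that the function $df(v)$ is holomorphic.

\begin{lem}\label{spectrum}
A simple cone is integrable, and all nearby Cayley cones are simple of the same kind. It has no homogeneous harmonic functions of degree in $(-2,0)\cup(0,1)$. Its critical rates in $[-\frac32,1]$ are:
\begin{itemize}
\item $0$ and $1$, with multiplicities $8$ and $24$, for a double point;
\item $-1$, $0$ and $1$, with multiplicities $2$, $8$ and $22$, for a wide node.
\end{itemize}
\end{lem}
\begin{proof}
On a plane, solutions have harmonic components. So the only rates in the given range are $0$ and $1$, and they come from the $4$ translations and the $12$ rotations through Cayley planes. This settles double points.

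For a node, a harmonic function of degree $\lambda$ corresponds to the eigenvalue $\lambda(\lambda+2)$ on the link. Split functions on the link by their weight $n$ under the Hopf action. Weight $0$ gives the spectrum of the conic. On weight $n>0$ the Bochner--Kodaira formula identifies the Laplacian with $2\bar\partial^*\bar\partial+n^2+2n$ on sections of the $n$-th power of the hyperplane bundle. Negative weights are conjugate to these. As $\lambda_1>3$, the only homogeneous harmonic functions of degree in $(-2,1]$ are the constants and the real-linear functions.

If $(v,0)$ solves \eqref{cx} and is homogeneous of rate $\lambda$, then $dq(v)$ is holomorphic of degree $\lambda+1$. The cone is normal, so $dq(v)$ is the restriction of a homogeneous polynomial. In degrees $0,1,2$ these form spaces of real dimension $2,6,10$. The multiplicities are therefore at most $2$, $6+2$ and $10+12$, and there are no other rates.

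The first two bounds are attained by the variations of $Q_{y,c}$. For the third, vary the plane $\{0\}\times\C$ in the $12$-dimensional Grassmannian of two-planes, and vary the conic in its orthogonal complement. This gives a family of nodes with $22$ independent variations. So the cone is integrable, and all nearby cones are nodes. They are wide by continuity of $\lambda_1$.
\end{proof}

\begin{lem}\label{models}
Let $A$ be a Lawlor neck, or let $A=\{f=1\}\subset\C^3$ for a homogeneous polynomial $f$ with an isolated critical point. Then $\cO_A=0$. If $A$ is the model for a simple cone, then $K_A$ is the tangent space to the family $Q_{y,c}$. Its elements of rate $-\frac32$ are the multiples of the dilation field for a Lawlor neck, and zero for a node.
\end{lem}
\begin{proof}
By (F2), the cokernel is detected by solutions of the adjoint equation which are $O(r^{-4+\gamma})$.

On $\{f=1\}$ such a solution is a $\bar\partial$-harmonic $(0,1)$-form. By the K\"ahler identities and integration by parts, it is closed and coclosed. The surface is simply connected \cite{Mil}, so the form is the differential of a harmonic function. This function has a limit on the single end, so it is constant.

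On a Lawlor neck such a solution is a pair $(g,\mu)$ with $dg+d^*\mu=0$ and $\mu$ anti-self-dual. Then $g$ is harmonic and decays, so $g=0$ and $\mu$ is closed. Since $H^2_c(S^3\times\R)=0$, the form $\mu$ has a primitive which is $O(r^{-3+\gamma})$. Thus $\int\mu\wedge\mu=0$ and $\mu=0$.

Let $(v,w)\in K_A$ for a wide node. By Lemma \ref{spectrum} and (F3), $w$ has a limit at infinity, so it is constant. Then $dq(v)$ is a holomorphic function on the affine quadric with subquadratic growth, hence affine linear. So $\dim K_A\le10$, and the variations of $Q_{y,c}$ exhaust $K_A$. None of them has rate $-\frac32$, apart from zero.

For a Lawlor neck, an element of $K_A$ tends to a constant normal vector on each end. The planes are transverse, so after subtracting a translation it has rate $-\frac32$. The corresponding one-form has self-dual differential, so it is closed by Stokes' theorem. It is therefore the differential of a harmonic function, and is determined by the difference of the two limits of that function. The dilation field spans this line.
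\end{proof}

For negative double points we quote two uniqueness theorems.

\begin{thm}[{\cite[Thm.~1.1]{LW}}; see also \cite{Lee}]\label{lawlor}
Let $P_1,P_2\subset\R^{2n}$ be transverse oriented $n$-planes for which equality holds in the angle criterion. A stationary integral cycle whose blow-downs converge to $P_1+P_2$, as currents and as varifolds, is a translate of $P_1+P_2$ or of a Lawlor neck.
\end{thm}

\begin{thm}[{\cite{IJO}}]\label{ijo}
For $n\ge3$, a closed, embedded, exact special Lagrangian in $\C^n$ which is asymptotic at negative rate to two transverse special Lagrangian planes is one of the Lawlor necks for these planes and this Calabi--Yau structure.
\end{thm}

\begin{prop}\label{classify}
Let $T$ be a $\Phi_0$-Cayley cycle in $\R^8$. Suppose that outside a ball it is a graph over a simple cone, decaying exponentially in $\tau$ with all derivatives. Then $T=Q_{y,c}$ for some $y$ and $c$.
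\end{prop}
\begin{proof}
The cycle is area-minimising, so linear functions are harmonic on its ends.

\emph{Nodes.} The last coordinate of $\C^4$ grows at a rate below $1$ on $T$. By Lemma \ref{spectrum} and (F3) it has a limit at infinity. Each $T\cap B_R$ lies in the convex hull of its boundary \cite[\S19]{Sim2}. So after a translation $T$ lies in $\C^3\times\{0\}$. There its tangent planes are complex, and $T$ is an effective divisor by King's theorem \cite{Kin}.

A generic linear projection makes $T$ a two-sheeted cover of $\C^2$ with linear growth. By Liouville's theorem, applied to the symmetric functions of the sheets, $T$ is the divisor of a quadratic polynomial. Its leading part is a multiple of $q$, and we complete the square.

\emph{Double points.} The normal coordinates on each end are harmonic, so they have limits. After a translation, the ends are graphs over $P_1$ and $P_2$ of maps $v=O(r^{-3/2})$.

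We claim that $T$ is calibrated by every constant calibration $\Upsilon$ of $P_1$ and $P_2$; compare \cite[Thm.~1.4]{EFM}. The form $\Phi_0-\Upsilon$ vanishes to first order at both planes in the Grassmannian. Truncate the two graphs at radius $R$. By Stokes' theorem, the integral of $\Phi_0-\Upsilon$ over the rest of $T$ is a boundary term of size $R^3|v||\nabla v|=O(R^{-1})$. The integrand is non-negative, so it vanishes, which proves the claim.

In particular $T$ is special Lagrangian. In the negative case, Theorem \ref{lawlor} shows that $T$ is either the cone or an embedded $S^3\times\R$. In the latter case it is exact, and Theorem \ref{ijo} identifies it with a dilation of $A$.

In the positive case we use Nance's calibrations \cite{Nan}. For any unit imaginary quaternions $\mathsf u_j$, the form
\[
\Upsilon=\Re\big[(dx_1+\mathsf u_1dy_1)\wedge\dots\wedge(dx_4+\mathsf u_4dy_4)\big]
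\]
has comass one and calibrates $P_1$. Put $\theta_j'=\pi-\theta_j$, so that $\theta_1+\theta_2=\theta_3'+\theta_4'$. The form $\Upsilon$ also calibrates $P_2$ provided that
\begin{equation}\label{polygon}
e^{\mathsf u_1\theta_1}e^{\mathsf u_2\theta_2}=e^{\mathsf u_4\theta_4'}e^{\mathsf u_3\theta_3'}.
\end{equation}
The real part of the left side is $\cos\theta_1\cos\theta_2-\langle\mathsf u_1,\mathsf u_2\rangle\sin\theta_1\sin\theta_2$. It equals $\cos(\theta_1+\theta_2)$ when $\mathsf u_1=\mathsf u_2$, and increases as we tilt $\mathsf u_2$. The same holds on the right. So we can match the real parts with $\mathsf u_1\ne\pm\mathsf u_2$, and then conjugate $\mathsf u_3,\mathsf u_4$ to obtain \eqref{polygon}.

Let $J=\{j:\mathsf u_j=\pm\mathsf u_1\}$, a non-empty proper subset of $\{1,2,3,4\}$. On the graph $y=Zx$ of a small matrix $Z$, the volume form minus $\Upsilon$ is $\mathcal E(Z)\,dx_1\wedge\dots\wedge dx_4$ with $\mathcal E\ge0$. Write $Z=Z'+Z''$, where $Z'$ is block diagonal with respect to $J$ and its complement, and $Z''$ is the rest. Changing the signs of the coordinates in $J$ shows that $\mathcal E$ is even in $Z''$. Its quadratic part in $Z''$ at the origin is
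\[
\sum_{j\in J,\ j'\notin J}\Big(\tfrac12Z_{jj'}^2+\tfrac12Z_{j'j}^2-\langle\mathsf u_j,\mathsf u_{j'}\rangle Z_{jj'}Z_{j'j}\Big),
\]
which is positive definite. Hence $\mathcal E(Z)-\mathcal E(Z')\gtrsim|Z''|^2$, and $\mathcal E(Z)=0$ forces $Z''=0$.

So far out on the end over $P_1$, each component of $v$ is independent of one of the variables $x_j$. Since $v$ decays, it vanishes there. By Almgren's theorem \cite{Alm} the singular set of $T$ has dimension at most two, so it does not disconnect $P_1$. The regular part of $T$ is real analytic, and therefore $P_1\subset\spt T$. Then $T-P_1$ is a Cayley cycle of density one at infinity, hence a plane. So $T=P_1+P_2$.
\end{proof}

\subsection{A neighbourhood in the space of Cayley cycles}

\begin{proof}[Proof of Theorem \ref{simple}]
Number the singular points so that the first $k$ are the nodes and the negative double points. Let $A_i$ be their smooth models, and take $H_i=\ker B_i$ for all $i$. All indices are tame, and $\cO=\cO_N$ by Lemma \ref{models}.

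\medskip
\emph{Step 1: the chart.} For small $y=(y_i)\in\R^{8l}$ choose diffeomorphisms $\psi_{s,y}$ of $M$, depending smoothly on $(s,y)$, with $\psi_{s,0}=\mathrm{id}$. We require that $\psi_{s,y}(\chi_i(x))=\chi_i(y_i+g_i(s,y)x)$ for small $x$, where the linear map $g_i(s,y)$ makes the pulled back structure equal to $\Phi_0$ at the origin. We also require $\psi_{s,y}$ to be the identity near the supports of the sections in $\cO$. We call $\psi_{s,y}\circ\chi_i$ the chart centred at $y_i$, and we apply Section 3 to the family $\psi_{s,y}^*\Phi^s$.

Given parameters $c=(c_i)$, we glue in $Q_{0,c_i}$. At a negative double point this means $t_i=c_i$. At a node it means $t_i=|c_i|^{1/2}$, with $A_i$ rotated by
\[
\diag(e^{i\varsigma},e^{i\varsigma},e^{i\varsigma},e^{-3i\varsigma})\in\SU(4),\qquad e^{2i\varsigma}=c_i/|c_i|.
\]
This rotation preserves the cone. We choose the tubular neighbourhood of $A_i$ and the projection $\pi_{A_i}$ invariant under $-1$, and transport them by the rotation. The construction then depends only on $c_i$, and all estimates are uniform in $\varsigma$.

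Let $x=(s,y,h,a,c)$ be small, with $a\in K_N$. Proposition \ref{chart} gives a unique thickened solution with parameters $(s,y,h)$ such that $\pi_Nu=a$ and all $\pi_{A_i}u=0$. Let $T_x\subset M$ be the image of its graph under $\psi_{s,y}$, and let $\kappa(x)\in\cO$ be its obstruction. Here we discard the separate components $A_i$ with $t_i=0$, which do not affect the rest.

Both $T_x$ and $\kappa(x)$ are continuous in $x$, since the necks carry little mass. The cycle $T_x$ is $\Phi^s$-Cayley away from the support of $\cO$, and it is Cayley everywhere exactly when $\kappa(x)=0$. By \eqref{chart_est} and elliptic regularity, the scale invariant $C^2$ norm of $u$ tends to $0$ as $x\to0$.

\medskip
\emph{Step 2: centring a bubble.} Suppose that suitable translations and dilations of $T_n$ near $z_i$ converge to a smooth model $Q_*=Q_{y_*,c_*}$. We measure $(y,c)$ in these rescaled units. For $(y,c)$ near $(y_*,c_*)$, the cycle $T_n$ is a graph over $Q_{y,c}$ on the support of the test sections defining $\pi_A$. Let $S_n(y,c)\in K_A$ be the image of this graph under $\pi_A$.

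By (C2), the $S_n$ converge in $C^1$ to the corresponding function for $Q_*$. The latter vanishes at $(y_*,c_*)$, with invertible derivative by Lemma \ref{models}. So for large $n$ there is exactly one zero of $S_n$ near $(y_*,c_*)$, and it converges to that point.

Let $T_n'$ be a second such sequence, with the same structures, rescalings and limit. Identify $K_A$ with the tangent space of the family of models. Linearising $S_n$ shows that the two zeros differ by $\pi_A$ of the difference of the graphs, up to an error which is $o(1)$ times the size of that difference.

\medskip
\emph{Step 3: the chart is surjective.} Let $(s_n,T_n)\to(0,N)$ be Cayley cycles. We show that, along a subsequence, $T_n=T_{x_n}$ with $x_n\to0$. Fix a singular point with cone $C$, and let $\theta_n(y,r)$ be $\theta_{T_n}(r)$ in the chart centred at $y$. Choose $\eps'$ so small that Corollary \ref{decay} applies and all cones within $\eps'$ of $C$ are simple. Take $\delta<\Theta/4$ as in Proposition \ref{neck}. Fix $r_2$ and $y_0$ such that the graphical hypothesis of that proposition holds for all centres $|y|\le y_0$ and all large $n$. Put
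\[
\rho_n=\inf\{r>0:\theta_n(y,r)\ge\Theta-\delta\text{ for some }|y|\le y_0\}.
\]
Then $\rho_n\to0$. A smooth point has density $\Theta/2$, so centres which nearly attain the infimum converge to $0$.

Suppose that $\rho_n=0$. Apply Proposition \ref{neck} along centres and radii approaching the infimum, and pass to the limit. We find that $T_n$ is a small graph over $C$ in a punctured ball about some $y_n\to0$. By Corollary \ref{decay} it has a conical singularity there, of density $\Theta$. This is case (ii) of Proposition \ref{complete}, and we put $c_n=0$.

Suppose that $\rho_n>0$. Choose $y_n$ and $r_n\in[\rho_n,2\rho_n]$ with $\theta_n(y_n,r_n)\ge\Theta-\delta$. Dilate by $r_n^{-1}$ about $y_n$ and pass to a limit $Q$. By Proposition \ref{neck} and Corollary \ref{decay}, $Q$ is asymptotic to a simple cone $C'$ near $C$. So it is a model for $C'$ by Proposition \ref{classify}. It is not a translate of $C'$, for then its vertex and the radius $r_n/4$ would contradict the definition of $\rho_n$. Hence $Q$ is smooth, and the point is not a positive double point.

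The density of $Q$ at infinity is $\Theta$. So we can apply Proposition \ref{neck} again, with $\eps'\to0$, $r_1/r_n\to\infty$ slowly and $r_2\to0$ slowly. This shows that $C'=C$. By Step 2 we can now adjust $y_n$ and choose $c_n$ so that $S_n=0$. This is case (i) of Proposition \ref{complete}.

By that proposition, $T_n$ is a graph over the glued manifold with norm tending to $0$, and $\pi_{A_i}u_n=0$ at each glued point. If $t_i=0$, we add the small solution on $A_i$ with matching cone and $\pi_{A_i}u=0$; it exists because $\cO_{A_i}=0$. The uniqueness in Proposition \ref{chart} gives $T_n=T_{x_n}$ with $x_n\to0$.

\medskip
\emph{Step 4: the chart is injective.} Suppose that $x_n,x_n'\to0$ give the same pair $(s_n,T_n)$. If $c_{i,n}=0$, then $y_{i,n}$ is the only singular point near $z_i$, and $c'_{i,n}=0$ and $y'_{i,n}=y_{i,n}$.

Otherwise, the second fundamental form near $z_i$ is $\lesssim\max(r,t_{i,n})^{-1}$, where $r$ is the distance to $y_{i,n}$. It is comparable to $t_{i,n}^{-1}$ at some point with $r\lesssim t_{i,n}$. The same holds for the primed parameters. So $t_{i,n}'$ is comparable to $t_{i,n}$, and $|y_{i,n}-y'_{i,n}|\lesssim t_{i,n}$. After rescaling, both parameters converge along a subsequence to those of the same smooth model. By Step 2 they agree for large $n$. Then the graphs agree too, so $x_n=x_n'$.

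We have shown that $x\mapsto(s,T_x)$ is a homeomorphism from a neighbourhood of $0$ in $\kappa^{-1}(0)$ onto a neighbourhood of $(0,N)$. This gives the description in (a) and (b).

\medskip
\emph{Step 5: reducing the chart.} Let $D^\flat$ be $D_N$ at rate $-\frac32$, with kernel $\cI^\flat$. By Lemma \ref{spectrum} and (F1) it is Fredholm, and $\ind D^\flat=\ind D_N+32l$. By (F2) we can split $\cO=\cO^\flat\oplus\cO'$, where $\cO^\flat$ is a complement of the image of $D^\flat$. Split $\kappa=\kappa^\flat+\kappa'$ accordingly. Let $\pi^\flat$ be a projection onto $\cI^\flat$ given by compactly supported test sections.

Let $u_x$ be the graph function of $T_x$ over $N^*$ itself, which is defined on any given compact set once $x$ is small. Let $c^-\in[0,\infty)^b$ collect the parameters at the negative double points. Put
\[
\Xi(x)=(s,\pi^\flat u_x,\kappa'(x),c^-)\in\R^d\times\cI^\flat\times\cO'\times[0,\infty)^b.
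\]
Apart from $c^-$, each singular point contributes $32$ coordinates to $x$, namely $8+24$ or $8+22+2$. So source and target both have dimension $d+\dim K_N+32l+b$.

We claim that $\Xi$ is injective near $0$. Suppose that $x_n\ne x_n'$ tend to $0$ and have the same image. Write $T_n$ and $T_n'$ for the two cycles, which are distinct by Step 4. Near each $z_i$ let $r$ be the distance to $y_n$, and now put $\rho_n=\max(t_n,t_n',|y_n-y_n'|)$. Along a subsequence, either $\rho_n=0$ for all $n$, or the dilations of the two cycles by $\rho_n^{-1}$ converge to models $Q$ and $Q'$. If $Q=Q'$, this model is smooth.

If $Q\ne Q'$, we discard the part $r<R\rho_n$ of $T_n$, for a large fixed $R$. On the rest of $T_n$, let $\varrho$ be $\max(r,\rho_n)$ near the singular points and $1$ elsewhere. Put
\[
m_n=\sup\varrho^{3/2}\dist(\cdot,T_n').
\]
Then $0<m_n<\infty$, because $\dist(\cdot,T_n')\lesssim\varrho$. Choose points $p_n$ at which the expression is at least $m_n/2$.

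Wherever the rescaled cycles converge to a common smooth limit, the difference of their graph functions solves a linear elliptic equation. Its coefficients converge to those of the linearised operator of the limit. Its right side is $\kappa(x_n)-\kappa(x_n')\in\cO^\flat$, which is $O(m_n)$, as one sees by pairing the equation with $\cO^\flat$. So by Schauder estimates we can normalise the difference at $p_n$ and take a non-zero limit. Along a subsequence, one of four cases occurs.
\begin{enumerate}
\item The $p_n$ stay away from the singular points. The limit $v$ has rate $-\frac32$ on $N^*$, with $D^\flat v\in\cO^\flat$ and $\pi^\flat v=0$. This forces $v=0$.
\item We have $r(p_n)\to0$ and $r(p_n)/\rho_n\to\infty$. The limit is a solution on the whole cone which is $O(r^{-3/2})$ at both ends. It vanishes because $-\frac32$ is not critical.
\item We have $r(p_n)\lesssim\rho_n$ and $Q=Q'$. The limit is an element of $K_A$ of rate $-\frac32$. At a node it vanishes by Lemma \ref{models}. At a negative double point we have $c_n=c_n'$, so by the end of Step 2 it is a translation field. By Lemma \ref{models} it vanishes again.
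\item We have $r(p_n)\lesssim\rho_n$ and $Q\ne Q'$. Then $m_n\lesssim\rho_n^{5/2}$, so the distance from $Q$ to $Q'$ is $O(r^{-3/2})$ at infinity. But $Q$ and $Q'$ are either distinct quadrics, or distinct translates of one model. So their distance on large spheres is somewhere $\gtrsim r^{-1}$.
\end{enumerate}
Each case is contradictory, and the claim follows.

Extend $\Xi$ by reflection in the coordinates $c^-$. By invariance of domain, it is a homeomorphism onto a neighbourhood of $0$. The required map is therefore
\[
(s,v,c^-)\longmapsto\kappa^\flat\big(\Xi^{-1}(s,v,0,c^-)\big).
\]

\medskip
\emph{Step 6: smoothing the nodes.} If $\cO^\flat=0$, the map just defined vanishes, which gives the first part of (c). Let $v\in\cI^\flat$ be unbounded near every node, and consider the Cayleys with coordinates $(0,\lambda v,0)$. Suppose that the node $z_j$ persists for a sequence of non-zero $\lambda_n\to0$.

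Repeat the argument of Step 5 with $T_n'=N$, but with the exponent $\frac12$ in place of $\frac32$ near $z_j$. Cases 2--4 are again impossible, since $-\frac12$ is not critical and the models at $z_j$ are now translates of the cone. So case 1 occurs. Its non-zero limit lies in $\cI^\flat$ and is a multiple of $v$, because $\pi^\flat u_{x_n}=\lambda_nv$. It has rate $-\frac12$ at $z_j$, so it is bounded there by (F3). This is a contradiction.

Hence all nodes are smoothed for small $\lambda\ne0$. This remains true for small positive $c^-$, which also removes the negative double points.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex_nonint}
Suppose that the cones of $N$ are of the form $\{f_i=0\}\subset\C^3$, and let $A_i=\{f_i=1\}$. By Lemma \ref{models} the $A_i$ contribute no obstructions. So Theorem \ref{main} smooths $N$ whenever the variations of $s$, of the vertices and, infinitesimally, of the cones span $\cO_N$. No information on the spectra of the links is needed.

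Such cones need not be integrable. Consider the nodes $C_\delta=\{z_1z_2=\delta^2z_3^2\}$ for $0<\delta\le2^{-1/2}$. At $\delta=2^{-1/2}$ the conic is round, with $\lambda_1=4$. Parametrise the conic by $[\delta\zeta:\delta\zeta^{-1}:1]$, and truncate the function $\log|\zeta|/|\log\delta|$ at $\pm1$. The result has mean zero by symmetry, $L^2$ norm bounded below, and energy $4\pi/|\log\delta|$. So $\lambda_1\to0$ as $\delta\to0$, and $\lambda_1=3$ for some $\delta$.

For this $\delta$ there is a non-zero harmonic function $w$ of degree one which is invariant under the Hopf action. The $(1,2)$-form $\mu=*\bar\partial w$ is $\partial$-closed, Hopf invariant and homogeneous of degree three. If $Z$ is the holomorphic Euler field, Cartan's formula gives $\frac32\mu=\partial\iota_Z\mu$. So a multiple $\sigma$ of $\iota_Z\mu$ solves \eqref{cx}. This solution has rate one and $w$ is not linear. Together with the $22$ variations through nodes, it shows that $\dim\ker B>22$.

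Near an integrable cone, $\dim\ker B$ is constant: it is upper semicontinuous, and it is bounded below by the dimension of the family of cones. It equals $22$ at the round node. Hence some $C_\delta$ is not integrable.
\end{ex}

\begin{ex}\label{ex_tori}
Let $M=\C^4/(\Z^4\oplus e^{i\pi/4}\Z^4)$ with the flat structure $\Phi_0$, and let $d=0$. The special Lagrangian planes $P_1=\R^4$ and $P_2=e^{i\pi/4}\R^4$ descend to tori which meet in one negative double point. Let $N$ be their union and $A$ the Lawlor neck. We show that no smooth embedded Cayley $T$ is homologous to $N$. In particular $\cM_t$ is empty for all $t>0$.

We have $\vol(T)=\int_N\Phi_0=\int_T\Re\Omega$, so $T$ is special Lagrangian. Let $\Omega'$ be the sum of the four forms obtained from $\Omega$ by conjugating one factor $dz_j$. On the plane $U\R^4$ with $U\in\SU(4)$, we have $\Omega'=\tr(\overline{UU^T})\,\Omega$. Let $e^{i\psi_j}$, with $|\psi_j|\le\pi$, be the eigenvalues of $e^{i\pi/4}\overline{UU^T}$. Their product is $-1$, so $\sum|\psi_j|\ge\pi$. On $[0,\pi]$ the cosine lies below its tangent line at $\pi/4$, touching it only there. Therefore
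\[
\Re(e^{i\pi/4}\Omega')=\sum\cos\psi_j\cdot\Re\Omega\le2\sqrt2\,\Re\Omega
\]
on this plane. Equality holds only if all $\psi_j=\pi/4$ or all $\psi_j=-\pi/4$, that is, on $P_1$ and $P_2$.

Both sides have the same integral over $N$, hence over $T$. So every tangent plane of $T$ is $P_1$ or $P_2$, and $T$ is a union of flat tori parallel to these planes. Its homology class requires one torus of each kind. These two tori intersect, so $T$ is not embedded.
\end{ex}

\end{document}
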